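\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\qsym}{\mathrm{QSym}}
\newcommand{\nsym}{\mathrm{NSym}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\wk}{wk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Fundamental theorems for quasi-symmetric polynomials]{The fundamental theorems for quasi-symmetric polynomials of vector arguments}
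\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove sharp first and second fundamental theorems for the ring of quasi-symmetric polynomials in $n\geq 2$ vector variables. Over any nonzero commutative ring, and for vectors of any dimension $d$, the generators have top degree exactly $2n-1$ and the relations have top degree exactly $4n-2$. For symmetric polynomials of vector arguments over $\ZZ$, even the generators admit no degree bound independent of $d$. Over a field, we show that the $i$-th syzygies have degree at most $(i+1)(2n-1)$. We determine their top degree, in terms of the degrees of the generators, for every $i$ up to the number of minimal generators of degree greater than $n$. We also show that the depth is $n$ for even $n$ and $n+d-1$ for odd $n$, which for $d=1$ is the theorem of Garsia and Wallach. As applications we obtain finite presentations for exponents in a finitely generated semigroup, and a Cayley-Hamilton theorem for Rota's summation operator.
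\end{abstract}

\subjclass[2020]{05E05, 13D02, 13A50, 16T30, 17B38}

\keywords{Quasi-symmetric polynomials, multisymmetric polynomials, syzygies, Rota-Baxter algebras, Hopf algebras}

\maketitle

\tableofcontents

\allowdisplaybreaks

\section{Introduction}\label{sec:int}

This paper studies the quasi-symmetric functions with semigroup exponents of Guo, Thibon and Yu~\cite{GTY} when the number of variables is finite. Our aim is to find the analogue of the fundamental theorem on symmetric polynomials, that is, to say in which degrees these rings have their generators, their relations and their higher syzygies.

Rota~\cite{Ro1} derived Spitzer's identity from Waring's formula by applying the partial sum operator to generic sequences. He later proposed~\cite{Ro2} that Baxter algebras are the right generalization of symmetric functions, pointing in particular to symmetric functions of vector arguments. The iterated partial sums that arise in this way are Gessel's quasi-symmetric functions~\cite{Ge}. In~\cite{GTY} Rota's proposal was addressed by realizing the free commutative unitary Rota-Baxter algebra of weight $1$ on one generator through quasi-symmetric functions with exponents in a semigroup. Vector arguments of dimension $d$ correspond to the semigroup $\NN^d$; see also~\cite{ABB2,NPT}.

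In infinitely many variables the multiplicative structure is well understood: the algebra $\qsym$ is a polynomial ring over $\QQ$ by Malvenuto and Reutenauer~\cite{MR}, and over $\ZZ$ by Hazewinkel~\cite{Ha}. Much less is known about the ring $\qsym_{n,d}$ of quasi-symmetric polynomials in $n$ vectors of dimension $d$, which is not a polynomial ring for $n\geq2$. Garsia and Wallach~\cite{GW} proved the conjecture of Bergeron and Reutenauer that $\qsym_{n,1}$ is free over the symmetric polynomials, and Lauve and Mason~\cite{LM} gave an explicit basis. Freeness yields generators of degree at most $n(n+1)/2$. Aval, Bergeron and Bergeron~\cite{ABB1,ABB2} and Li~\cite{Li} studied, for $d\leq 2$, the ideal that quasi-symmetric polynomials generate in the polynomial ring. More recently, truncations of $\qsym_{n,1}$ have appeared as cohomology rings~\cite{BGST}. To our knowledge the degrees of the generators and of the relations have not been determined, even for $d=1$.

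The same questions for symmetric polynomials of vector arguments, also called multisymmetric polynomials, go back to Schl\"afli, MacMahon and Noether. In characteristic zero these are generated in degree at most $n$. Over $\ZZ$ the generators have degree at most $\max\{n,d(n-1)\}$, and this bound is attained when $n$ is a prime power~\cite{Fl}; see also~\cite{Ry}. Their relations are studied in~\cite{Do,DP,Va}.

We show that for quasi-symmetric polynomials the answer is uniform in $d$ and in the base ring. Our main results are as follows, for $n\geq 2$ and $d\geq 1$.
\begin{enumerate}[(a)]
\item Over any nonzero commutative ring, $\qsym_{n,d}$ is generated in degree at most $2n-1$, and $2n-1$ cannot be lowered (Theorem~\ref{thm:first}).
\item The relations are generated in degree at most $4n-2$, and $4n-2$ cannot be lowered. The quasi-shuffle multiplication table, cut off in that degree, is a presentation (Theorem~\ref{thm:second}).
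\item Over a field, let $\delta_1\geq\delta_2\geq\cdots$ be the degrees of the minimal generators, and let $t_i$ be the top degree of the minimal $i$-th syzygies. Then $t_i\leq (i+1)(2n-1)$ for all $i$, and
$$
t_i=(2n-1)+\delta_1+\cdots+\delta_i\qquad\text{whenever } i\geq1 \text{ and }\delta_i>n
$$
(Theorem~\ref{thm:syz}).
\item Over a field, the depth of $\qsym_{n,d}$ is $n$ if $n$ is even, and $n+d-1$ if $n$ is odd (Theorem~\ref{thm:depth}).
\end{enumerate}
Thus every multisymmetric polynomial over $\ZZ$ is an integer polynomial in quasi-symmetric polynomials of degree less than $2n$. In this precise sense the generalization that Rota advocated behaves better than the symmetric polynomials themselves. For fixed $n$, the equality in (c) covers a proportion of the minimal free resolution that tends to $1$ as $d\to\infty$. We do not determine $t_i$ in the remaining range, nor the number of minimal generators in each degree.

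The proofs adapt several known ideas. The upper bound in (a) plays two vanishing conditions against each other by means of the antipode, much as Razmyslov~\cite{Ra} played rows against columns of Young diagrams for trace identities. Sharpness comes from a coderivation of the Hopf algebra of noncommutative symmetric functions. For syzygies we follow Derksen~\cite{De} and Chardin and Symonds~\cite{CS} in comparing with Koszul homology over the ambient polynomial ring, where we use a bound of Bruns, Conca and R\"omer~\cite{BCR}. The usual comparison rests on a Reynolds operator. Here its place is taken by a filtration whose quotients are modules over polynomial rings, and the last step of the filtration also supplies the extremal syzygies.

The paper is organized as follows. Section~\ref{sec:qsym} introduces the rings $\qsym_{n,d}$, their length filtration and their fundamental polynomials. Section~\ref{sec:gen} treats the generators. Section~\ref{sec:rel} treats the syzygies, the presentation over $\ZZ$ and the depth. In Section~\ref{sec:rb} we return to semigroup exponents and to Rota-Baxter algebras.

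\smallskip
\noindent
{\bf Convention.} Unless it is stated to be a field, $\bfk$ is an arbitrary nonzero commutative ring. Tensor products are over $\bfk$. We write $\NN$ for the set of nonnegative integers and $[n]=\{1,\dots,n\}$. For a graded algebra $R$, the ideal of elements without constant term is denoted by $R_+$. Generating sets of graded algebras are finite and consist of homogeneous elements of positive degree.

\section{Quasi-symmetric polynomials of vector arguments}\label{sec:qsym}

In this section we set up the three tools used later: a filtration, an identity of Newton type, and a bound for the ideal generated by the quasi-symmetric polynomials.

\subsection{The monomial basis and the length filtration}

Fix $d\geq1$. For $i\geq 1$ let $x_i=(x_{i1},\dots,x_{id})$ be a vector of commuting variables of degree $1$, and put
$$
A_n:=\bfk[x_1,\dots,x_n],
$$
a polynomial ring in $nd$ variables. For $a=(a_1,\dots,a_d)\in\NN^d$ write $x_i^a=x_{i1}^{a_1}\cdots x_{id}^{a_d}$ and $|a|=a_1+\cdots+a_d$.

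A {\bf vector composition} is a finite sequence $\alpha=(\alpha_1,\dots,\alpha_l)$ of nonzero elements of $\NN^d$. Its {\bf length} is $\ell(\alpha)=l$ and its {\bf degree} is $|\alpha|=|\alpha_1|+\cdots+|\alpha_l|$. Concatenation is denoted by $\alpha\cdot\gamma$.

\begin{defn}
The {\bf monomial quasi-symmetric polynomial} indexed by $\alpha$ is
$$
M_\alpha=M_\alpha(x_1,\dots,x_n):=\sum_{1\leq i_1<\cdots<i_l\leq n}x_{i_1}^{\alpha_1}\cdots x_{i_l}^{\alpha_l},
$$
with $M_\emptyset=1$. The $\bfk$-span of the $M_\alpha$ is the ring $\qsym_{n,d}$ of {\bf quasi-symmetric polynomials in $n$ vector variables}. We abbreviate it to $Q_n$ when $d$ is understood.
\end{defn}

We have $M_\alpha=0$ for $\ell(\alpha)>n$, and the $M_\alpha$ with $\ell(\alpha)\leq n$ form a basis of $Q_n$. In particular $Q_n$ is obtained from its integral form by extension of scalars. The product is $M_\alpha M_\gamma=M_{\alpha*\gamma}$, where $*$ is the quasi-shuffle product and $M$ is extended linearly; see~\cite[Section 2]{GTY}. Note that $Q_0=\bfk$ and $Q_1=A_1$.

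For $0\leq j\leq n$, setting $x_{j+1}=\cdots=x_n=0$ gives a surjective algebra homomorphism $Q_n\to Q_j$. Through it every $A_j$-module becomes a $Q_n$-module. Let $\fm_i$ be the ideal generated by the coordinates of $x_i$, and put
$$
L_j:=\fm_1\fm_2\cdots\fm_j\subseteq A_j,\qquad L_0:=\bfk.
$$
Let $J_j\subseteq Q_n$ be the span of the $M_\alpha$ with $\ell(\alpha)\geq j$.

\begin{lemma}\label{lem:filt}
The chain $Q_n=J_0\supseteq J_1\supseteq\cdots\supseteq J_{n+1}=0$ consists of homogeneous ideals, and $J_j/J_{j+1}\cong L_j$ as graded $Q_n$-modules. Moreover $J_n=L_n$ is an ideal of $A_n$.
\end{lemma}

\begin{proof}
The kernel of $Q_n\to Q_j$ is $J_{j+1}$. If $\ell(\alpha)=j$, this map sends $M_\alpha$ to the monomial $x_1^{\alpha_1}\cdots x_j^{\alpha_j}$. These monomials form a basis of $L_j$, so the image of $J_j$ is $L_j$. For $j=n$ the map is the identity.
\end{proof}

\subsection{Fundamental polynomials and a Newton identity}

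\begin{defn}
A {\bf signed word} with $m\geq1$ letters is an expression
$$
\omega=c_1\,s_1\,c_2\,s_2\cdots s_{m-1}\,c_m
$$
with letters $c_j\in[d]$ and formal signs $s_j\in\{<,\leq\}$. The signs impose no condition on the letters. Let $\st(\omega)$ be the number of strict signs and $\wk(\omega)$ the number of weak signs. The {\bf fundamental polynomial} of $\omega$ is
$$
F_\omega:=\sum x_{i_1c_1}x_{i_2c_2}\cdots x_{i_mc_m},
$$
summed over all $(i_1,\dots,i_m)\in[n]^m$ for which $i_j\,s_j\,i_{j+1}$ holds for every $j<m$. We put $F_\emptyset=1$.
\end{defn}

\begin{lemma}\label{lem:span}
For $\omega$ nonempty, $F_\omega$ is a sum of polynomials $M_\alpha$ with $\ell(\alpha)>\st(\omega)$. The $F_\omega$ with $m$ letters span the component of degree $m$ of $Q_n$.
\end{lemma}

\begin{proof}
Replacing each weak sign by $=$ or by $<$ in all possible ways proves the first assertion. Given $\alpha$, list the letters of each entry $\alpha_j$ with multiplicities and join them by weak signs. Then join the resulting blocks by strict signs. For this word $\omega$, the difference $F_\omega-M_\alpha$ is a sum of $M_\gamma$ with $|\gamma|=|\alpha|$ and $\ell(\gamma)>\ell(\alpha)$. The second assertion follows by descending induction on the length.
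\end{proof}

The {\bf conjugate} $\omega^*$ is obtained by reading $\omega$ backwards and interchanging the two kinds of signs. Thus $\st(\omega^*)=\wk(\omega)$. Equivalently, $F_{\omega^*}$ is the sum of $x_{i_1c_1}\cdots x_{i_mc_m}$ over the sequences for which every condition $i_j\,s_j\,i_{j+1}$ fails. Let $\omega_{\leq j}$ and $\omega_{>j}$ be the signed words formed by the first $j$ and the last $m-j$ letters of $\omega$.

For $d=1$ the next identity expresses the antipode formula for $\qsym$ from~\cite{Eh,MR}, and it contains the classical relation $\sum_j(-1)^je_jh_{m-j}=0$. We include the short proof.

\begin{lemma}\label{lem:newton}
For every signed word $\omega$ with $m\geq1$ letters,
\begin{equation}\label{eq:newton}
F_\omega=(-1)^{m-1}F_{\omega^*}+\sum_{j=1}^{m-1}(-1)^{m-1-j}F_{\omega_{\leq j}}F_{(\omega_{>j})^*}.
\end{equation}
\end{lemma}

\begin{proof}
For $1\leq j\leq m$, let $T_j$ be the sum of $x_{i_1c_1}\cdots x_{i_mc_m}$ over the sequences for which the first $j-1$ conditions hold and all later ones fail. Then $T_1=F_{\omega^*}$ and $T_m=F_\omega$. The product $F_{\omega_{\leq j}}F_{(\omega_{>j})^*}$ leaves the $j$-th condition free, so it equals $T_j+T_{j+1}$. The right hand side of Eq.~\eqref{eq:newton} therefore telescopes to $T_m$.
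\end{proof}

\subsection{The ideal generated by the quasi-symmetric polynomials}

For $w\geq0$, let $I_n(w)$ be the ideal of $A_n$ generated by the $F_\omega$ with $\omega$ nonempty and $\wk(\omega)\geq w$. By Lemma~\ref{lem:span},
$$
I_n:=I_n(0)=(Q_n)_+A_n.
$$
For $d=1$ and $w=0$ the following proposition is part of the main theorem of~\cite{ABB1}; see~\cite{ABB2,Li} for $d=2$. The parameter $w$ turns the recursion used in those papers into a short induction valid for all $d$.

\begin{prop}\label{prop:ideal}
For $n\geq1$, the ideal $I_n(w)$ contains every monomial of degree at least $n+w$. In particular $I_n$ contains every monomial of degree at least $n$, and $A_n$ is a finitely generated $Q_n$-module.
\end{prop}

\begin{proof}
We use induction on $n$, for all $w$ at once. If $n=1$, a monomial of degree $m\geq w+1$ is $F_\omega$ for a word $\omega$ with $m-1$ weak signs. Now let $n\geq2$, and write $F'_\omega=F_\omega(x_2,\dots,x_n)$.

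We first claim that
\begin{equation}\label{eq:claim}
F'_\omega\in I_n(w)\qquad\text{if }\wk(\omega)\geq w+1.
\end{equation}
Write $\omega=c\,s\,\eta$ with $\eta$ nonempty. Collecting the terms with $i_1=1$ gives
$$
F_\omega-F'_\omega=
\begin{cases}
x_{1c}F_\eta, & \text{if $s$ is weak},\\
x_{1c}F'_\eta, & \text{if $s$ is strict}.
\end{cases}
$$
In the first case $\wk(\eta)\geq w$, so $F_\eta\in I_n(w)$. In the second case $\wk(\eta)\geq w+1$, so $F'_\eta\in I_n(w)$ by induction on the number of letters. Since $F_\omega\in I_n(w)$, this proves~\eqref{eq:claim}.

Consider a monomial $\mu\nu$ of degree $m\geq n+w$, where $\mu$ is a monomial of degree $p$ in $x_1$ and $\nu$ is a monomial in $x_2,\dots,x_n$. We show that $\mu\nu\in I_n(w)$ by induction on $p$, with $m$ fixed. By \emph{lower terms} we mean terms of the same total degree and of degree less than $p$ in $x_1$. If $p\geq 1$, let $\omega$ consist of the letters of $\mu$ joined by $p-1$ weak signs.

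If $p\geq w+1$, then $F_\omega\nu$ lies in $I_n(w)$ and equals $\mu\nu$ plus lower terms, so we are done.

If $p\leq w$, then $\deg\nu\geq(n-1)+(w+1-p)$. The induction hypothesis on $n$ gives
$$
\nu=\sum_\eta g_\eta F'_\eta,\qquad \wk(\eta)\geq w+1-p,
$$
with homogeneous $g_\eta\in\bfk[x_2,\dots,x_n]$. For $p=0$ we conclude by~\eqref{eq:claim}. For $p\geq1$, let $\omega{<}\eta$ be the word obtained by joining $\omega$ and $\eta$ with a strict sign. It has at least $w$ weak signs, and $F_{\omega<\eta}$ equals $\mu F'_\eta$ plus lower terms. Hence $\sum_\eta g_\eta F_{\omega<\eta}$ lies in $I_n(w)$ and equals $\mu\nu$ plus lower terms. This completes the induction.

The last assertion follows from the graded Nakayama lemma.
\end{proof}

\section{Generators of $\qsym_{n,d}$}\label{sec:gen}

We now prove the first fundamental theorem. An element of $(Q_n)_+$ is called {\bf decomposable} if it lies in $(Q_n)_+^2$.

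\subsection{The upper bound}

\begin{prop}\label{prop:upper}
Let $n\geq 1$.
\begin{enumerate}[(a)]
\item\label{it:dec} Every homogeneous element of $Q_n$ of degree at least $2n$ is decomposable.
\item\label{it:top} Every homogeneous element of degree $2n-1$ is congruent modulo $(Q_n)_+^2$ to an element of $J_n$ of the same degree.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:span} it suffices to consider $F_\omega$, where $\omega$ has $m\geq 2n-1$ letters. If $\wk(\omega)\geq n$, then $\st(\omega^*)\geq n$, so $F_{\omega^*}=0$. Then $F_\omega$ is decomposable by Eq.~\eqref{eq:newton}. Otherwise $\st(\omega)=m-1-\wk(\omega)\geq m-n$. By Lemma~\ref{lem:span}, this gives $F_\omega=0$ if $m\geq2n$, and $F_\omega\in J_n$ if $m=2n-1$.
\end{proof}

\subsection{Primitive elements of small length}

To show that degree $2n-1$ is needed, we construct a linear form in that degree which kills all products. Let $\nsym=\ZZ\langle S_1,S_2,\dots\rangle$ be the Hopf algebra of noncommutative symmetric functions~\cite{GKL}, with $\deg S_a=a$, $S_0=1$ and
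$$
\Delta(S_a)=\sum_{b+c=a}S_b\otimes S_c.
$$
It is the graded dual of $\qsym$, the words $S_{a_1}\cdots S_{a_l}$ being dual to the $M_{(a_1,\dots,a_l)}$; see~\cite{GKL,MR}. In particular, a primitive element of $\nsym$ vanishes on $\qsym_+^2$.

Let $D$ be the derivation of $\nsym$ given by
\begin{equation}\label{eq:D}
D(S_a)=[S_{a+1},S_1]=S_{a+1}S_1-S_1S_{a+1},\qquad a\geq1.
\end{equation}
This formula also holds for $a=0$, where both sides vanish. Put $\xi_n:=D^{n-1}(S_1)$.

\begin{lemma}\label{lem:prim}
The element $\xi_n$ is primitive. It is a linear combination of words of length $n$ and degree $2n-1$, and the coefficient of $S_nS_1^{n-1}$ is $1$.
\end{lemma}

\begin{proof}
Since $[S_0,S_1]=0$ and Eq.~\eqref{eq:D} holds for all $a\geq0$, we have
\begin{align*}
\Delta(D(S_a))&=\sum_{b+c=a+1}\big([S_b,S_1]\otimes S_c+S_b\otimes[S_c,S_1]\big)\\
&=\sum_{b+c=a}\big(D(S_b)\otimes S_c+S_b\otimes D(S_c)\big).
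\end{align*}
Thus $\Delta D$ and $(D\otimes1+1\otimes D)\Delta$ agree on the generators. Both are derivations along $\Delta$, so they are equal. Hence $D$ preserves primitive elements, and $\xi_n$ is primitive because $S_1$ is.

The map $D$ raises the length of a word by $1$ and its degree by $2$. This gives the length and degree of $\xi_n$, and shows that no letter $S_a$ with $a>n$ occurs in $\xi_n$. For $n\geq2$, a word of $\xi_n$ that begins with $S_n$ must therefore arise by applying $D$ to an initial letter $S_{n-1}$ of a word of $\xi_{n-1}$. The only word of length $n-1$ and degree $2n-3$ with that initial letter is $S_{n-1}S_1^{n-2}$. The last assertion follows by induction.
\end{proof}

\begin{exam}
We have $\xi_2=S_2S_1-S_1S_2$ and $\xi_3=[[S_3,S_1],S_1]+[S_2,[S_2,S_1]]$.
\end{exam}

\begin{theorem}\label{thm:first}
For $n,d\geq1$, the $\bfk$-algebra $\qsym_{n,d}$ is generated by the $M_\alpha$ with $|\alpha|\leq2n-1$. Every generating set contains at least $\binom{2n+d-2}{d-1}$ elements of degree $2n-1$.
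\end{theorem}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:upper}\ref{it:dec} by induction on the degree.

By Lemma~\ref{lem:prim}, the linear form $\xi_n$ on $\qsym$ vanishes on the $M_\alpha$ of length greater than $n$. So it induces a linear form $\lambda:\qsym_{n,1}\to\bfk$, which kills the decomposable elements and satisfies $\lambda(M_{(n,1,\dots,1)})=1$, where the composition has $n$ parts.

Take scalar variables $v_1,\dots,v_n$ for $\qsym_{n,1}$ and further variables $u=(u_1,\dots,u_d)$. The substitution $x_{ic}\mapsto v_iu_c$ defines an algebra homomorphism
$$
\pi:\qsym_{n,d}\to\qsym_{n,1}\otimes\bfk[u],\qquad
M_\alpha\mapsto M_{(|\alpha_1|,\dots,|\alpha_l|)}\otimes u^{\alpha_1+\cdots+\alpha_l}.
$$
The map $(\lambda\otimes\mathrm{id})\pi$ kills the decomposable elements. Taking $\alpha$ with $(|\alpha_1|,\dots,|\alpha_n|)=(n,1,\dots,1)$ shows that its image contains every monomial of degree $2n-1$ in $u$. Hence the component of degree $2n-1$ of $(Q_n)_+/(Q_n)_+^2$ maps onto a free module of rank $\binom{2n+d-2}{d-1}$. This proves the second assertion.
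\end{proof}

\section{Relations, syzygies and depth}\label{sec:rel}

In this section $\bfk$ is a field, except in Subsection~\ref{ss:pres}.

\subsection{Koszul homology}

Let $R$ be a graded commutative $\bfk$-algebra, $V$ a graded $R$-module, and $f=(f_1,\dots,f_N)$ a sequence of homogeneous elements of $R$ of degrees $\delta_1,\dots,\delta_N$. Let $E$ be the vector space with basis $\bfe_1,\dots,\bfe_N$, where $\deg\bfe_a=\delta_a$. The {\bf Koszul complex} is
$$
K(f;V)=\textstyle\bigwedge E\otimes V,\qquad \partial\bfe_a=f_a,
$$
and its homology is denoted by $H_i(f;V)$. If $S=\bfk[z_1,\dots,z_N]$ acts on $V$ by $z_a\mapsto f_a$, with $\deg z_a=\delta_a$, then $H_i(f;V)=\Tor_i^S(V,\bfk)$; see~\cite[Section 1.6]{BH}.

Suppose that a subsequence $f'$ generates the same ideal of $R$ as $f$. Let $E''$ be the span of the $\bfe_a$ belonging to the omitted terms. Each such $\bfe_a$ becomes a cycle after subtracting a homogeneous $R$-linear combination of the basis vectors belonging to $f'$. This change of basis gives an isomorphism of graded spaces
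\begin{equation}\label{eq:split}
H_i(f;V)\cong\bigoplus_{t=0}^iH_t(f';V)\otimes{\textstyle\bigwedge^{i-t}}E''.
\end{equation}

We need the following bound of Bruns, Conca and R\"omer, in which $\reg$ denotes Castelnuovo-Mumford regularity.

\begin{prop}[{\cite[Proposition 3.2]{BCR}}]\label{prop:bcr}
Let $A$ be a standard graded polynomial ring over a field, and $V$ a finitely generated graded $A$-module. Let $I$ be a proper homogeneous ideal containing all forms of degree $c$, and let $f'$ be a minimal homogeneous generating sequence of $I$. Then $H_t(f';V)$ vanishes in degrees greater than $t(c+1)+\reg V+c-1$.
\end{prop}

\subsection{The degrees of the syzygies}

Let $n\geq2$, and let $f=(f_1,\dots,f_N)$ be a minimal generating set of the algebra $Q_n$, ordered so that
$$
\delta_1\geq\delta_2\geq\cdots\geq\delta_N.
$$
Then $\delta_1=2n-1$ by Theorem~\ref{thm:first}. Let $r$ be the number of indices $a$ with $\delta_a>n$. Let $t_i$ be the largest degree in which $\Tor^S_i(Q_n,\bfk)$ is nonzero, with $t_i=-\infty$ if this space is zero. Thus $t_i$ is the top degree of the minimal $i$-th syzygies, and $t_1$ is the top degree of the minimal relations. Note that $t_i=-\infty$ for $i>N$.

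\begin{lemma}\label{lem:syzup}
For $0\leq i\leq N$ we have
$$
t_i\leq 2n-1+\sum_{a=1}^i\max\{\delta_a,n+1\}.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:filt} and the long exact sequence of Koszul homology, it suffices to prove the same bound for the degrees of $H_i(f;L_j)$, for $0\leq j\leq n$. For $j=0$ this space is $\bigwedge^iE$, whose top degree is $\delta_1+\cdots+\delta_i$.

Let $j\geq1$, and replace $f$ by its image in $A_j$, keeping the degrees of the $\bfe_a$. This image generates the algebra $Q_j$, hence it generates the ideal $I_j$ of $A_j$. Choose a subsequence $f'$ that generates $I_j$ minimally. By Proposition~\ref{prop:ideal}, $I_j$ contains all forms of degree $j$.

The $A_j$-module $L_j$ is the tensor product of the homogeneous maximal ideals of $\bfk[x_1],\dots,\bfk[x_j]$. Each of these is generated in degree $1$ and has a linear resolution, so $\reg L_j=j$. By Proposition~\ref{prop:bcr}, the degrees of $H_t(f';L_j)$ are at most $t(j+1)+2j-1$. By Eq.~\eqref{eq:split}, applied over $A_j$, the degrees of $H_i(f;L_j)$ are at most
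$$
\max_{0\leq t\leq i}\big(2j-1+t(j+1)+\delta_1+\cdots+\delta_{i-t}\big).
$$
Since $j\leq n$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:syzlow}
For $1\leq i\leq r$, the space $H_i(f;Q_n)$ is nonzero in degree $2n-1+\delta_1+\cdots+\delta_i$.
\end{lemma}

\begin{proof}
The ideal of $A_n$ generated by $f_{r+1},\dots,f_N$ agrees with $I_n$ in degrees at most $n$. By Proposition~\ref{prop:ideal} it contains all forms of degree at least $n$. So for $a\leq r$ we can write
$$
f_a=\sum_{b>r}p_{ab}f_b,
$$
where $p_{ab}\in A_n$ is homogeneous of degree $\delta_a-\delta_b>0$. Then
$$
\zeta_a:=\bfe_a-\sum_{b>r}p_{ab}\bfe_b
$$
is a cycle of degree $\delta_a$ in $K_1(f;A_n)$.

By Proposition~\ref{prop:upper}\ref{it:top} there is $g\in J_n$, homogeneous of degree $2n-1$, with $g\equiv f_1$ modulo $(Q_n)_+^2$. Consider
$$
\zeta:=g\,\zeta_1\wedge\cdots\wedge\zeta_i.
$$
This is a cycle of degree $2n-1+\delta_1+\cdots+\delta_i$. Since $J_n$ is an ideal of $A_n$, all coefficients of $\zeta$ lie in $J_n\subseteq(Q_n)_+$. Thus $\zeta$ is a cycle of the subcomplex $K(f;Q_n)$.

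It remains to show that $\zeta$ is not a boundary in $K(f;Q_n)$. Boundaries also have their coefficients in $(Q_n)_+$. We reduce all coefficients modulo $(Q_n)_+^2$, and note that the classes $\bar f_1,\dots,\bar f_N$ form a basis of $(Q_n)_+/(Q_n)_+^2$.

In $\zeta$, every term that involves some $p_{ab}$ has a coefficient of degree at least $2n$. Such a coefficient is decomposable by Proposition~\ref{prop:upper}\ref{it:dec}. So $\zeta$ reduces to
$$
\bfe_1\wedge\cdots\wedge\bfe_i\otimes\bar f_1.
$$
For $C\subseteq[N]$ let $\bfe_C$ be the corresponding basis element of $\bigwedge E$. The boundary of $\bfe_C\otimes h$ reduces to zero if $h\in(Q_n)_+$, and to $\sum_{b\in C}\pm\,\bfe_{C\setminus\{b\}}\otimes\bar f_b$ if $h=1$. Hence the reduction of a boundary involves only basis tensors $\bfe_{C'}\otimes\bar f_b$ with $b\notin C'$. Since $1\in\{1,\dots,i\}$, the cycle $\zeta$ is not a boundary.
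\end{proof}

\begin{theorem}\label{thm:syz}
Let $\bfk$ be a field, $n\geq2$ and $d\geq1$. The syzygies of $\qsym_{n,d}$ satisfy
$$
t_i=2n-1+\delta_1+\cdots+\delta_i\qquad\text{for }1\leq i\leq r.
$$
Moreover $t_i\leq(i+1)(2n-1)$ for all $i$, with equality for $1\leq i\leq\binom{2n+d-2}{d-1}$. In particular $t_1=4n-2$.
\end{theorem}

\begin{proof}
For $a\leq r$ we have $\max\{\delta_a,n+1\}=\delta_a$, so the formula follows from Lemmas~\ref{lem:syzup} and~\ref{lem:syzlow}. The general bound follows from Lemma~\ref{lem:syzup}, because $n+1\leq2n-1$. Finally, Theorem~\ref{thm:first} gives $\delta_a=2n-1>n$ for $a\leq\binom{2n+d-2}{d-1}$.
\end{proof}

For fixed $n$, the number $N-r$ of generators of degree at most $n$ is $O(d^n)$, while $r\geq\binom{2n+d-2}{2n-1}$. The minimal resolution has length at most $N$. So the proportion of it covered by the formula tends to $1$ as $d\to\infty$.

\subsection{A presentation over any commutative ring}\label{ss:pres}

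Let $z_\alpha$ be an indeterminate of degree $|\alpha|$ for each nonempty vector composition $\alpha$ of length at most $n$. Put $z_\alpha=0$ for $\ell(\alpha)>n$, and define $z_{\alpha*\gamma}$ by linearity. For $m\geq2n-1$, Theorem~\ref{thm:first} gives a surjection
$$
\phi_m:\bfk\big[z_\alpha : |\alpha|\leq m\big]\to\qsym_{n,d},\qquad z_\alpha\mapsto M_\alpha.
$$

\begin{theorem}\label{thm:second}
Let $\bfk$ be any nonzero commutative ring, $n\geq2$ and $d\geq1$.
\begin{enumerate}[(a)]
\item\label{it:rel} For $2n-1\leq m\leq4n-2$, the kernel of $\phi_m$ is generated in degree at most $4n-2$.
\item\label{it:table} The kernel of $\phi_{4n-2}$ is generated by the elements
$$
z_\alpha z_\gamma-z_{\alpha*\gamma},\qquad |\alpha|+|\gamma|\leq4n-2.
$$
\item\label{it:sharp} There is no generating set of $\qsym_{n,d}$ whose ideal of relations is generated in degree less than $4n-2$.
\end{enumerate}
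\end{theorem}

\begin{proof}
Suppose first that $\bfk$ is a field. Any generating set $f$ of $Q_n$ contains a minimal one $f'$, and both generate the ideal $(Q_n)_+$. By Eq.~\eqref{eq:split}, the space of minimal relations among $f$ is
$$
H_1(f;Q_n)\cong H_1(f';Q_n)\oplus E''.
$$
The first summand has top degree $4n-2$ by Theorem~\ref{thm:syz}. The degrees of the second are those of the redundant generators. This proves \ref{it:rel} and \ref{it:sharp} over a field.

Since $Q_n$ is a free $\bfk$-module, the ideal of relations of a generating set commutes with extension of scalars. Reducing modulo a maximal ideal of $\bfk$ therefore proves \ref{it:sharp} in general. For the same reason it suffices to prove \ref{it:rel} over $\ZZ$. Let $S$ be the domain of $\phi_m$ and $U$ its kernel. A homogeneous component of $U/S_+U$ of degree greater than $4n-2$ is a finitely generated abelian group. Its tensor product with $\FF_p$ vanishes for every prime $p$, so it is zero. This proves \ref{it:rel}.

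The elements in \ref{it:table} lie in the kernel of $\phi_{4n-2}$. Modulo these elements, every polynomial of degree at most $4n-2$ is a linear combination of $1$ and the $z_\alpha$, whose images in $Q_n$ are linearly independent. So they generate the kernel in degrees at most $4n-2$, and hence in all degrees by \ref{it:rel}.
\end{proof}

\subsection{The depth of $\qsym_{n,d}$}

Let $\bfk$ again be a field. By Proposition~\ref{prop:ideal}, $Q_n$ has Krull dimension $nd$. The length of its minimal resolution is $N-\depth Q_n$, and we now compute this depth. We compare two ways of inserting a zero among the variables, an operation that is used in~\cite{NST} to characterize quasi-symmetry. Let $y$ be one more vector variable and let $\fm$ be the homogeneous maximal ideal of $\bfk[y]$.

\begin{lemma}\label{lem:exact}
For $n\geq2$ there is an exact sequence of graded $Q_n$-modules
$$
0\longrightarrow Q_n\longrightarrow Q_{n-1}\otimes\bfk[x_n]\stackrel{\psi}{\longrightarrow}Q_{n-2}\otimes\fm\longrightarrow0,
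$$
where
$$
\psi(h)=h(x_1,\dots,x_{n-2},y,0)-h(x_1,\dots,x_{n-2},0,y),
$$
and $M_\alpha\in Q_n$ acts on the last term as multiplication by $M_\alpha(x_1,\dots,x_{n-2},y)$.
\end{lemma}

\begin{proof}
The two substitutions are algebra homomorphisms that agree on $Q_n$, so $\psi$ is $Q_n$-linear. Write $M'_\alpha=M_\alpha(x_1,\dots,x_{n-1})$ and $M''_\alpha=M_\alpha(x_1,\dots,x_{n-2})$. The middle term has a basis consisting of $1$, the $M'_{\alpha\cdot(a)}$ with $\ell(\alpha)\leq n-2$, and the $M'_\alpha x_n^a$ with $\ell(\alpha)\leq n-1$, where $a\neq0$. We have
$$
\psi(1)=0,\qquad \psi(M'_{\alpha\cdot(a)})=M''_\alpha y^a,\qquad \psi(M'_\alpha x_n^a)=-M''_\alpha y^a.
$$
So the image of $\psi$ is $Q_{n-2}\otimes\fm$. Its kernel is spanned by $1$ and the elements $M'_{\alpha\cdot(a)}+M'_\alpha x_n^a=M_{\alpha\cdot(a)}$ with $\ell(\alpha)\leq n-1$, and these span $Q_n$.
\end{proof}

\begin{theorem}\label{thm:depth}
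Over any field,
$$
\depth\qsym_{n,d}=\begin{cases}n, & n\text{ even},\\ n+d-1, & n\text{ odd}.\end{cases}
$$
Consequently, for $n\geq2$ the ring $\qsym_{n,d}$ is Cohen-Macaulay if and only if $d=1$.
\end{theorem}

\begin{proof}
The cases $n=0$ and $n=1$ are clear, and we proceed by induction. By Theorem~\ref{thm:first} the ring $Q_n$ is Noetherian. By Proposition~\ref{prop:ideal}, the rings $Q_{n-1}\otimes\bfk[x_n]\subseteq A_n$ and $Q_{n-2}\otimes\bfk[y]\subseteq\bfk[x_1,\dots,x_{n-2},y]$ are finite over $Q_n$.

The depth of a finitely generated graded module is unchanged by restriction along a finite graded homomorphism, and it is additive on tensor products over $\bfk$. Also $\depth\fm=1$. So the second and third terms in Lemma~\ref{lem:exact} have depths
$$
\depth Q_{n-1}+d\qquad\text{and}\qquad\depth Q_{n-2}+1.
$$
By induction these numbers are $n+2d-2$ and $n-1$ for even $n$, and $n+d-1$ and $n+d-2$ for odd $n$. In both cases the first exceeds the second. The long exact sequence of local cohomology now gives $\depth Q_n=\depth Q_{n-2}+2$, which proves the formula. Comparing with $\dim Q_n=nd$ proves the last assertion.
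\end{proof}

For $d=1$ the elementary symmetric polynomials $e_1,\dots,e_n$ form a homogeneous system of parameters of $Q_n$. Theorem~\ref{thm:depth} then says that $Q_n$ is free over the symmetric polynomials, which is the theorem of Garsia and Wallach~\cite{GW}.

\begin{exam}
Let $d=1$. The ring $Q_2$ is generated by $e_1$, $e_2$ and $g=x_1^2x_2$, with the single relation $g^2-e_1e_2g+e_2^3=0$, of degree $6$.

The Hilbert series of $Q_3$ is
$$
\sum_{j=0}^3\Big(\frac{q}{1-q}\Big)^j=\frac{1+q^3+2q^4+2q^5}{(1-q)(1-q^2)(1-q^3)}.
$$
So the maximal ideal of $Q_3/(e_1,e_2,e_3)$ has square zero, for degree reasons. It follows that the minimal generators of $Q_3$ have degrees $5,5,4,4,3,3,2,1$, and that there are $15$ minimal relations, of degrees from $6$ to $10$. Here $r=4$, and Theorem~\ref{thm:syz} gives $(t_1,t_2,t_3,t_4)=(10,15,19,23)$.
\end{exam}

\section{The connection with semigroup exponents and Rota-Baxter algebras}\label{sec:rb}

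Because Theorem~\ref{thm:first} is uniform in $d$, we may apply it with one extra coordinate. This yields the two applications in this section. Let $\bfk$ be any nonzero commutative ring. Write $y_i=x_{i,d+1}$, and let $Y$ be the part of $\qsym_{n,d+1}$ that is homogeneous of degree one in $y_1,\dots,y_n$. It is spanned by the polynomials
$$
Y_{\alpha,a,\gamma}:=\sum_{i=1}^ny_i\,M_\alpha(x_1,\dots,x_{i-1})\,x_i^a\,M_\gamma(x_{i+1},\dots,x_n),
$$
where $a\in\NN^d$ may be zero and $\alpha,\gamma$ are vector compositions with entries in $\NN^d$.

\begin{lemma}\label{lem:Y}
The $\qsym_{n,d}$-module $Y$ is generated by the $Y_{\alpha,a,\gamma}$ with $|\alpha|+|a|+|\gamma|\leq2n-2$.
\end{lemma}

\begin{proof}
The generators of $\qsym_{n,d+1}$ in Theorem~\ref{thm:first} are homogeneous in the $y_i$. A nonzero product of them lies in $Y$ exactly when one factor lies in $Y$ and the others lie in $\qsym_{n,d}$.
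\end{proof}

\subsection{Semigroup exponents}

As in~\cite{GTY}, let $B$ be a commutative monoid such that $B\setminus\{0\}$ is a subsemigroup. Let $\qsym_{n,B}$ be the subalgebra of $\bfk[B]^{\otimes n}$ with basis the polynomials $M_\alpha$, where $\alpha$ runs over the sequences of at most $n$ nonzero elements of $B$.

Suppose that $B$ is generated by $d$ nonzero elements, and let $\theta:\NN^d\to B$ be the corresponding surjection. Only $0$ is sent to $0$. By R\'edei's theorem, the congruence defined by $\theta$ is generated by a finite set $\mathcal R$ of pairs $(u,v)$ of nonzero vectors. Applying $\theta$ to the exponents gives a surjective algebra homomorphism
$$
\Theta:\qsym_{n,d}\to\qsym_{n,B}.
$$

\begin{coro}\label{cor:semigroup}
The algebra $\qsym_{n,B}$ is generated by the $\Theta(M_\alpha)$ with $|\alpha|\leq2n-1$. The kernel of $\Theta$ is generated by the elements
\begin{equation}\label{eq:diff}
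M_{\alpha\cdot(a+u)\cdot\gamma}-M_{\alpha\cdot(a+v)\cdot\gamma}
\end{equation}
with $(u,v)\in\mathcal R$ and $|\alpha|+|a|+|\gamma|\leq2n-2$.
\end{coro}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:first}. Since $\Theta$ sends basis elements to basis elements, its kernel is spanned by the elements~\eqref{eq:diff} without any restriction on the degree. For fixed $(u,v)$, the substitution $y_i\mapsto x_i^u-x_i^v$ is $\qsym_{n,d}$-linear and sends $Y_{\alpha,a,\gamma}$ to the element~\eqref{eq:diff}. Now apply Lemma~\ref{lem:Y}.
\end{proof}

Together with Theorem~\ref{thm:second}, this is an explicit finite presentation of $\qsym_{n,B}$. It applies in particular to the weak composition quasi-symmetric polynomials, whose monoid is generated by $1$ and $\varepsilon$ subject to $\varepsilon+\varepsilon=\varepsilon$ and $\varepsilon+1=1$. We do not claim that the bounds are sharp when $B$ is not free.

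\subsection{A Cayley-Hamilton theorem for the summation operator}

Rota's standard algebra, cut off after $n$ terms, is the algebra $(A_n)^n$ of sequences $h=(h_1,\dots,h_n)$ with the componentwise product. It carries the Rota-Baxter operator of weight $1$ and the trace
$$
P(h)_i=\sum_{j<i}h_j,\qquad \tr(h)=\sum_{j=1}^nh_j.
$$
Let $X_c=(x_{1c},\dots,x_{nc})$ for $c\in[d]$ be the generic sequences, and put $X^a=X_1^{a_1}\cdots X_d^{a_d}$. For $a\in\NN^d$ and a vector composition $\alpha=(\alpha_1,\dots,\alpha_l)$, define the {\bf Baxter word}
$$
W_{\alpha,a}:=X^aP\big(X^{\alpha_l}P(\cdots P(X^{\alpha_1})\cdots)\big)=\big(M_\alpha(x_1,\dots,x_{i-1})\,x_i^a\big)_{1\leq i\leq n},
$$
of degree $|\alpha|+|a|$, with $W_{\emptyset,a}=X^a$. For $a\neq0$ its trace is $M_{\alpha\cdot(a)}$. Let $\calt$ be the $\qsym_{n,d}$-module spanned by the Baxter words.

For a single generic sequence, the classical Cayley-Hamilton theorem expresses all its powers through those of degree at most $n-1$, with symmetric coefficients. With the operator $P$ present, the exact bound is twice as large.

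\begin{theorem}\label{thm:ch}
Let $n\geq2$. Every Baxter word is a linear combination of Baxter words of degree at most $2n-2$, with coefficients in $\qsym_{n,d}$. The bound $2n-2$ cannot be lowered.
\end{theorem}

\begin{proof}
By the quasi-shuffle rule, $\calt$ is closed under products. It contains the constant sequences with value in $Q_n$. It also contains the sequences $(M_\gamma(x_1,\dots,x_i))_i$, since for $\gamma=\alpha\cdot(a)$ this sequence is $W_{\gamma,0}+W_{\alpha,a}$. The identity
$$
M_\gamma(x_1,\dots,x_n)=\sum_{\gamma=\gamma'\cdot\gamma''}M_{\gamma'}(x_1,\dots,x_i)\,M_{\gamma''}(x_{i+1},\dots,x_n)
$$
then shows, by induction on $\ell(\gamma)$, that $(M_\gamma(x_{i+1},\dots,x_n))_i$ lies in $\calt$.

Consider the injective $Q_n$-linear map $h\mapsto\sum_iy_ih_i$, which raises degrees by one. It sends $W_{\alpha,a}$ to $Y_{\alpha,a,\emptyset}$, and by the previous paragraph every $Y_{\alpha,a,\gamma}$ is the image of an element of $\calt$. So it is an isomorphism from $\calt$ onto $Y$. By Lemma~\ref{lem:Y}, $\calt$ is generated in degree at most $2n-2$. Since the Baxter words are homogeneous generators of $\calt$, those of degree at most $2n-2$ suffice.

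Suppose that $\calt$ were generated in degree at most $2n-3$. Then every Baxter word of degree $2n-2$ would lie in $(Q_n)_+\calt$. Every $M_\alpha$ of degree $2n-1$ equals $\tr(X_cW)$ for some $c$ and some Baxter word $W$ of degree $2n-2$, and $\tr(X_c\calt)\subseteq(Q_n)_+$. So all these $M_\alpha$ would be decomposable, contradicting Theorem~\ref{thm:first}.
\end{proof}

\end{document}
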